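# A zero–one law for the level compressibility of the Anderson model on regular random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-window limit of the level compressibility $\chi$ for the Anderson model on infinitely large regular random graphs, with on-site potentials uniform in $[-W/2,W/2]$. The result holds for every connectivity $k+1\ge3$, every $W>0$ and every energy inside the band. In the extended phase, $\chi$ vanishes linearly with the width $L$ of the window, and its strictly positive slope is given by a cavity formula. At all other energies, the critical points included, $\chi\to1$. The proofs use neither replicas nor a small parameter.

## I. Introduction

Anderson localization [1] is most tractable on a tree, where the Green function obeys a closed recursion [2]. Regular random graphs are the boundary-free finite version of this geometry, and they serve as a toy model for many-body localization. Their spectral statistics have been much debated. Some numerical studies suggested a non-ergodic extended phase [3], while others attributed the same signatures to finite-size effects [4].

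Metz and Pérez Castillo [5] approached this question through the level compressibility $\chi$, the variance of the number of levels in a window divided by its mean. They solved numerically a set of replica-symmetric equations [6] for $N=\infty$. For $k=2$, at the band center and for several disorder strengths, their data indicate that $\chi\to0$ as the window shrinks in the extended phase. Close to the transition, $\chi$ first rises towards the Poisson value 1, which makes the extrapolation difficult. A later supersymmetric saddle-point calculation by Tikhonov and Mirlin [7] predicted that $\chi\propto L$ for small extended windows much wider than $N^{-1/2}$, and that the critical value is Poissonian.

On the rigorous side, extended states are known at weak disorder [8–10] and localization at strong disorder [11]. For Gaussian potentials and large connectivity, a mobility edge has been established on the tree [12] and on random graphs [13]. A recent preprint [14] proves GOE statistics at sufficiently weak disorder. These results do not determine $\chi$, which depends on level correlations of relative size $1/N$ at fixed energy separation. We know of no earlier proof of the conclusion of Ref. [5] or of the two predictions of Ref. [7].

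Here we prove all three, in the order of limits used in Ref. [5], and we identify the slope. Moreover, the two behaviors exhaust the phase diagram: $\lim_{L\to0}\chi$ never takes an intermediate value.

Section II defines the model. Section III states the theorem and derives it from three propositions. Section IV discusses its scope, and the Appendix proves the propositions.

## II. The model and the cavity recursion

Let $\mathcal A$ be the adjacency matrix of a uniformly chosen simple graph with $N$ vertices of degree $d=k+1\ge3$. The Hamiltonian is
$$\mathcal H=-\mathcal A+\operatorname{diag}(\epsilon_1,\dots,\epsilon_N),\tag{1}$$
with independent $\epsilon_i$ uniform in $[-W/2,W/2]$. Brackets denote the ensemble average, and $\operatorname{Cov}(X,X')=\langle XX'\rangle-\langle X\rangle\langle X'\rangle$ involves no complex conjugation. The positive constants $C,c$ may change from line to line.

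Let $z$ lie in the upper half-plane $\mathbb H$, and put $\eta=\operatorname{Im}z$. On the rooted tree in which each vertex has $k$ children, the diagonal element $\Gamma$ of $(\mathcal H-z)^{-1}$ at the root satisfies
$$\Gamma=-\frac1\zeta,\qquad \zeta=z-\epsilon+\sum_{j=1}^k\Gamma_j,\qquad y:=\operatorname{Im}\Gamma=|\Gamma|^2\Big(\eta+\sum_{j=1}^ky_j\Big),\tag{2}$$
where the $\Gamma_j$ are independent copies of $\Gamma$. At a vertex $o$ of the $d$-regular tree, with branches $1,\dots,d$,
$$G:=G_{oo}=\frac1{\epsilon_o-\Omega}=\frac{\tilde\Gamma}{1-\Gamma_1\tilde\Gamma}=-\frac1{\tilde\zeta+\Gamma_1},\qquad \Omega=z+\sum_{j=1}^d\Gamma_j .\tag{3}$$
A tilde marks a quantity at $o$ after branch 1 has been cut off. Thus $\tilde\Gamma$ is an independent copy of $\Gamma_1$. We write $Y=\operatorname{Im}\Omega$, and a prime on a Green function or on $\zeta,\Omega$ denotes $\partial_z$.

Averaging over one potential gives, on any subtree,
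$$\mathbb P(|\Gamma|>t)\le\frac2{Wt},\qquad\langle\operatorname{Im}G_{xx}\rangle\le\frac\pi W.\tag{4}$$
Hence the laws of $\Gamma(z)$ are tight. Any weak limit along $z_n\to E\in\mathbb R$ solves (2) at $z=E$, since the real part of the limiting $\zeta$ has a density.

We call $(E,W)$ **extended** if $y(z)$ does not tend to zero in probability as $z\to E$ in $\mathbb H$. By Proposition 2 below, this is equivalent to the usual criterion that $\operatorname{Im}\Gamma(E+i0)>0$ almost surely.

## III. Results for the level compressibility

As in Ref. [5], we count levels with a regulator $\eta$ that is removed after $N\to\infty$:
$$\mathcal I=\frac1\pi\int_{E-L/2}^{E+L/2}\operatorname{Im}\operatorname{Tr}(\mathcal H-\lambda-i\eta)^{-1}d\lambda ,$$
$$\kappa_1=\lim_{\eta\to0}\lim_{N\to\infty}\frac{\langle\mathcal I\rangle}N,\qquad\kappa_2=\lim_{\eta\to0}\lim_{N\to\infty}\frac{\operatorname{Var}\mathcal I}N,\qquad\chi=\frac{\kappa_2}{\kappa_1}.$$
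We introduce the site, edge and cavity terms
$$S_v=\partial_z\ln G,\qquad S_e=-\partial_z\ln(1-\Gamma_1\tilde\Gamma),\qquad S_c=\partial_z\ln\tilde\Gamma=S_v-S_e .$$

**Theorem.** *Let $k\ge2$, $W>0$ and $|E|<W/2+2\sqrt k$. For small $L$ the limits above exist, and $\kappa_1=\rho(E)L+o(L)$ with density of states $\rho(E)>0$.*

*(a) If $(E,W)$ is extended, then*
$$\chi=\frac{\sigma^2}{\rho(E)}\,L+O(L^3),\qquad \sigma^2=\frac1{\pi^2}\Big[\operatorname{Var}(\operatorname{Im}S_v)-\frac d2\operatorname{Var}(\operatorname{Im}S_e)\Big]_{z=E+i0},\tag{5}$$
*and $0<\sigma^2<\infty$. The extended points form an open subset of the $(E,W)$ plane.*

*(b) At every other point, $\lim_{L\to0}\chi=1$. This includes all mobility edges and critical disorder strengths.*

*(c) Absolutely continuous windows need no regulator. Let $\varphi$ be real, absolutely continuous and compactly supported, and put $f(\lambda)=\varphi((\lambda-E)/L)$. For small $L$, $\lim_NN^{-1}\operatorname{Var}\operatorname{Tr}f(\mathcal H)$ exists. It equals $\sigma^2L^2(\int\varphi)^2+O(L^3)$ in case (a), and $\rho(E)L\int\varphi^2+o(L)$ in case (b).*

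The first ingredient is an exact covariance formula. We write $\mathrm{TV}$ for total variation.

**Proposition 1.** *We have $\operatorname{Var}\operatorname{Tr}f(\mathcal H)\le CN\,\mathrm{TV}(f)^2$. Locally uniformly for $z,w\notin\mathbb R$, the quantity $N^{-1}\operatorname{Cov}(\operatorname{Tr}(\mathcal H-z)^{-1},\operatorname{Tr}(\mathcal H-w)^{-1})$ converges to*
$$K(z,w)=\operatorname{Cov}(S_v(z),S_v(w))-\frac d2\operatorname{Cov}(S_e(z),S_e(w))\tag{6}$$
$$\phantom{K(z,w)}=\operatorname{Cov}(G(z),S_v(w))+d\operatorname{Cov}(A(z),S_c(w)),\qquad A=G\Gamma_1'.\tag{7}$$

The replica expression for $\kappa_2$ in Refs. [5,6] takes the site-minus-edge form (6) once its cross terms are cancelled. The form (7) is the one suited to the critical point.

**Proposition 2.** *Let $(E,W)$ be extended. There is $r>0$ such that, for all $p<\infty$ and $m\ge0$, the averages $\langle y^{-p}\rangle$ and $\langle|\partial_z^m\Gamma|^p\rangle$ are bounded uniformly for $z\in\mathbb H$ within distance $r$ of $E$ and for disorder strengths within $r$ of $W$.*

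**Proposition 3.** *Let $(E,W)$ be a point that is not extended, with $|E|<W/2+2\sqrt k$. Put $\ell(t)=\ln(e+1/t)$.*

*(i) For all $z\in\mathbb H$ near $E$ and all $\xi\in\mathbb H$,*
$$\Big|\Big\langle\frac{\Gamma'}{\xi+\Gamma}\Big\rangle\Big|\le C\,\ell(\operatorname{Im}\xi),\qquad|\langle A\rangle|+|\langle G\rangle|\le C.$$
*Moreover, $\langle G(z)\rangle$ has a limit as $z\to E$ in $\mathbb H$.*

*(ii) The spectral measure $\mu$ of the root satisfies $\int(\lambda-E)^{-2}d\mu(\lambda)<\infty$ almost surely. The law of $\Gamma(E+i0)$ has no atoms, and its support is $\mathbb R$.*

We now prove the theorem. Let $f=\varphi((\cdot-E)/L)$, where $\varphi$ has compact support and bounded variation. The box $\varphi=1_{[-1/2,1/2]}$ is a special case. Define
$$f_\eta(x)=\frac1\pi\operatorname{Im}\int\frac{f(\lambda)\,d\lambda}{x-\lambda-i\eta},\qquad\|g\|^2=\lim_{N\to\infty}\frac{\operatorname{Var}\operatorname{Tr}g(\mathcal H)}N .$$
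By Proposition 1, $\|\cdot\|$ is a well-defined seminorm on superpositions of resolvents. If $\varphi$ is absolutely continuous, then $\mathrm{TV}(f-f_\eta)\to0$, so $\|f\|$ exists and equals $\lim_{\eta\to0}\|f_\eta\|$. It therefore suffices to compute this last limit. Local convergence to the tree gives $\kappa_1=\lim_{\eta\to0}\pi^{-1}\int\operatorname{Im}\langle G(\lambda+i\eta)\rangle d\lambda$, with the integral taken over the window.

**Extended points.** Openness follows from the bound on $\langle y^{-1}\rangle$ in Proposition 2. We have $S_v=G\Omega'$ and $S_c=-\tilde\Gamma\cdot(-\tilde\zeta')$, and $|G|,|\tilde\Gamma|\le1/y_2$. By the same proposition, $G$, $S_v$ and $S_e$ extend to real energies near $E$ as $C^\infty$ functions with values in $L^2(\mathbb P)$. Thus $\rho=\pi^{-1}\langle\operatorname{Im}G\rangle$ is smooth and positive, and (6) gives
$$\lim_{\eta\to0}\|f_\eta\|^2=\iint f(\lambda)f(\lambda')\,Q(\lambda,\lambda')\,d\lambda\,d\lambda' ,$$
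with $Q$ smooth and $Q(E,E)=\sigma^2$. Taylor expansion proves (c) in this case. For the box the linear terms integrate to zero, which gives (5).

It remains to show that $\sigma^2>0$. Fix the graph, and let $F=\sum_SF_S$ be the Hoeffding decomposition of $F=\pi^{-1}\operatorname{Im}\operatorname{Tr}(\mathcal H-z)^{-1}$ over sets $S$ of potentials. Let $B_x$ be the ball of radius $n$ around $x$. It has at most $b_n$ vertices, with $b_n$ independent of $N$, so
$$\operatorname{Var}F\ge b_n^{-1}\sum_x\ \sum_{S:\,x\in S\subset B_x}\langle F_S^2\rangle .$$
The inner sum is the mean square of the conditional expectation of $F-\langle F\rangle_{\epsilon_x}$ given the potentials in $B_x$. In this difference we may replace $F$ by $\pi^{-1}\operatorname{Im}\partial_z\ln G_{xx}$, because the trace with $x$ removed does not depend on $\epsilon_x$.

Let $N\to\infty$, then $z\to E$, then $n\to\infty$. If $\sigma^2=0$, we find that $\operatorname{Im}S_v=\operatorname{Im}[\Omega'/(\epsilon_o-\Omega)]$ is almost surely independent of $\epsilon_o$ at $z=E+i0$. Since $Y>0$, this forces $\Omega'=1+\sum_{j=1}^d\Gamma_j'=0$. By independence, $\Gamma_j'=-1/d$. The derivative of (2) then reads $-1/d=\Gamma^2/d$, which is impossible because $\Gamma$ depends on $\epsilon$. This proves (a).

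**All other points.** Let $z\to E$ in $\mathbb H$, and let $w$ or $\bar w$ stay within a bounded hyperbolic distance of $z$. By Harnack's inequality, $|\operatorname{Im}\tilde\zeta(w)|$ is comparable to $t=\operatorname{Im}\tilde\zeta(z)$. By the Schwarz–Pick lemma, $|S_c(w)|\le Ct/(\eta|\tilde\zeta(w)|)$. Consequently
$$\langle|S_c(w)|\rangle_{\epsilon_o}\le C\eta^{-1}\min\{1,t\,\ell(t)\}.$$
The same bound holds for $S_v(w)$, with $Y$ in place of $t$.

Now $A=-\Gamma_1'/(\tilde\zeta+\Gamma_1)$, while $S_c$ is independent of branch 1. Averaging over that branch first, Proposition 3(i) gives
$$|\langle A(z)S_c(w)\rangle|\le C\eta^{-1}\big\langle\min\{1,t\,\ell(t)^2\}\big\rangle=o(1/\eta),$$
because $t\to0$ in probability. The products of means in (7) are also $o(1/\eta)$. Therefore
$$K(z,w)=\langle G(z)S_v(w)\rangle+o(1/\eta).\tag{8}$$
The average of the remaining term over $\epsilon_o$ is
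$$\frac1W\int_{-W/2}^{W/2}\frac{\Omega'(w)\,dv}{(v-\Omega(z))(v-\Omega(w))}.\tag{9}$$
By the Cauchy–Schwarz, Schwarz–Pick and Harnack inequalities, its modulus is at most $C/\eta$. In particular,
$$K(z,\bar z)\le C/\eta\qquad\text{for all }z\in\mathbb H\text{ near }E.\tag{10}$$

Next take $z=E+L\alpha$ and $w=E+L\beta$, with $\alpha,\beta$ fixed and nonreal. By Proposition 3(ii), $Z=1+\sum_{j=1}^d\int(\lambda-E)^{-2}d\mu_j$ is finite and $\Omega(E)$ is real. Dominated convergence in the spectral representation gives, almost surely,
$$\Omega(E+L\alpha)=\Omega(E)+L\alpha Z+o(L),\qquad\Omega'(E+L\beta)\to Z .$$
Substitute $v=\Omega(E)+LZx$ in (9). The unknown $Z$ cancels, and bounded convergence yields
$$L\,K(E+L\alpha,E+L\beta)\longrightarrow\rho(E)\int_{\mathbb R}\frac{dx}{(x-\alpha)(x-\beta)},\qquad\rho(E)=\frac{\mathbb P(|\Omega(E)|<W/2)}W.\tag{11}$$
Here $\rho(E)>0$ by the support property, and $\pi\rho(E)=\lim_{\eta\to0}\operatorname{Im}\langle G(E+i\eta)\rangle$. Proposition 3(i) then gives $\kappa_1=\rho(E)L+o(L)$.

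Finally, $\partial_\eta f_\eta(x)=-\pi^{-1}\operatorname{Re}\int(x-\lambda-i\eta)^{-1}df(\lambda)$. Hence (10) implies, for small $L$ and small $\eta'<\eta$,
$$\|f_\eta-f_{\eta'}\|\le C\,\mathrm{TV}(\varphi)\sqrt\eta .$$
So $\lim_{\eta\to0}\|f_\eta\|$ exists and lies within $C\sqrt{\varepsilon L}$ of $\|f_{\varepsilon L}\|$. For fixed $\varepsilon$, (10) and (11) give $L^{-1}\|f_{\varepsilon L}\|^2\to\rho(E)\int\varphi_\varepsilon^2$, where $\varphi_\varepsilon$ is $\varphi$ smoothed in the same way as $f$. Letting $L\to0$ and then $\varepsilon\to0$, we obtain
$$\lim_{\eta\to0}\|f_\eta\|^2=\rho(E)L\int\varphi^2+o(L).$$
This proves (b) and completes (c). ∎

## IV. Discussion

At $E=0$, the theorem establishes the limit $\chi\to0$ conjectured in Ref. [5] for every $W$ in the extended phase, however close to the transition. The rise of $\chi$ seen there is therefore a crossover. At the transition itself the limit is already 1, and Eq. (11) shows that the whole rescaled covariance is that of white noise. No knowledge of the location of the transition is needed.

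The strict inequality $\sigma^2>0$ affects the interpretation. The number variance in the extended phase is $\sigma^2NL^2$ to leading order, rather than the Wigner–Dyson $\ln(NL)$. These two laws would meet near $L\sim N^{-1/2}$, up to logarithms, as predicted in Ref. [7]. The vanishing of $\chi$ at $N=\infty$ thus characterizes the extended phase, but it is a different statement from Wigner–Dyson statistics.

For the sharp box, we have not proved that $\eta\to0$ can be taken before $N\to\infty$. Part (c) avoids the regulator for windows with arbitrarily steep absolutely continuous sides. We do not treat windows that shrink with $N$, and we give no rate of convergence in (b). Nor do we show that each energy has a single critical disorder strength.

## Appendix: Proofs of the three propositions

### 1. The covariance formula

Changing one potential, or switching two edges, perturbs $\mathcal H$ by a matrix of rank at most 4. It therefore changes $\operatorname{Tr}f(\mathcal H)$ by at most $4\,\mathrm{TV}(f)$. The Efron–Stein inequality controls the fluctuations of the potentials. In the pairing model, a function that changes by at most $a$ under a switching has variance at most $CNa^2$ [15, Theorem 2.19]. Conditioning on a simple graph, an event with probability bounded below, only changes $C$. This proves the variance bound.

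The variation may be measured on $I=[-d-W/2,d+W/2]$. The normalized covariances are thus locally bounded for $z,w$ outside $I$, including near infinity. By Vitali's theorem, it suffices to treat each coefficient of their expansion in $1/z$ and $1/w$.

Each coefficient of $G_{xx}$ is a polynomial in the potentials within a bounded distance of $x$. The number of cycles of bounded length has bounded second moment, so the randomness of the graph contributes $O(1)$ to the covariance. The limit is therefore $[G(z)]$, where on the tree
$$[X]=\sum_x\operatorname{Cov}(X,G_{xx}(w)).$$
Order by order, all such sums are finite. Define $[X]_1$ in the same way, with the sum and the resolvent restricted to the isolated branch 1.

By (3), $S_v=G+\sum_jG\Gamma_j'$ and $S_e=A+A^r$, where $A^r$ is the image of $A$ under the reflection exchanging the two sides of the edge. By symmetry,
$$[G]=[S_v]-d[A]=[S_v]-\tfrac d2[S_e].$$
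Removing $o$ lowers the trace of the resolvent by $\sum_xG_{xo}^2/G=S_v$. Cutting the edge lowers it by $S_v-S_c=S_e$. Hence
$$[S_v]=\operatorname{Cov}(S_v(z),S_v(w))+d[S_v]_1,\qquad[S_e]=\operatorname{Cov}(S_e(z),S_e(w))+2[S_e]_1 .$$
Since $S_v-S_e=S_c$ is independent of branch 1, we have $[S_v]_1=[S_e]_1$. This proves (6).

The same symmetries give
$$\operatorname{Cov}(S_v,S_v)=\operatorname{Cov}(G,S_v)+d\operatorname{Cov}(A,S_v),\qquad\operatorname{Cov}(S_e,S_e)=2\operatorname{Cov}(A,S_e),$$
where the first argument is taken at $z$ and the second at $w$. This proves (7). ∎

### 2. Regularity at extended points

Inverse moments of $y$ were obtained by a related bootstrap in Ref. [16]. Contraction of the recursion in hyperbolic geometry goes back to Ref. [9], where the disorder is weak. At arbitrary disorder we use instead a norm adapted to the conserved current.

**Tails.** Suppose $|z|+W/2\le R$, and put $B=(R+k)^2$ and $F(x)=\mathbb P(y\le x)$. If all $|\Gamma_j|\le1$, then (2) gives $y\ge\sum_jy_j/B$. Otherwise, let $\Gamma_j$ have the largest modulus. Then $y\ge y_j/(B|\Gamma_j|^2)\ge\sum_ly_{jl}/B$, where the sum runs over the children of $j$. Thus
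$$F(x)\le(k+1)F(Bx)^k .$$
Assume for now that, for some $x_0>0$,
$$F(x_0)\le\delta:=1/(2k+2).\tag{A1}$$
Iteration gives $F(x_0B^{-n})\le2^{-2^n}$. So $1/y$ has all moments, and so do $|\Gamma|\le1/y_1$, $|\zeta|$ and $1/\operatorname{Im}\zeta$. Until the last paragraph of this subsection, constants depend on $x_0$, $R$, $k$ and a lower bound for $W$, but not on $\eta$. Choose $M\ge1$ such that $\Gamma$ lies in $\mathcal K=\{\gamma:\operatorname{Im}\gamma\ge1/M,\ |\gamma|\le M\}$ with probability at least $1/2$.

**Contraction.** For a function $u$ of the potentials on the rooted tree, let $u_j$ be its value on subtree $j$. Define
$$\mathcal Lu=\vartheta\sum_jq_ju_j,\qquad\vartheta=\frac{\Gamma^2}{|\Gamma|^2},\qquad q_j=\frac{y_j}{\eta+\sum_ly_l}.$$
On the full tree, introduce the edge weight
$$\tau=\frac{y_1\tilde y}{|1-\Gamma_1\tilde\Gamma|^2}=\frac{y_1\operatorname{Im}\tilde\zeta}{|\tilde\zeta+\Gamma_1|^2}=|G|^2y_1\Big(\eta+\sum_{j=2}^dy_j\Big)\le\frac14 .$$
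Let $\bar\tau(\gamma)$ be its average given $\Gamma_1=\gamma$. Then $\bar\tau(\gamma)$ is comparable to $\operatorname{Im}\gamma/(1+|\gamma|^2)$. The lower bound follows by restricting to $\tilde\Gamma\in\mathcal K$. The upper bound follows from the moment bounds and
$$1+|\gamma|\le|\gamma+\tilde\zeta|\big(1+(1+|\tilde\zeta|)/\operatorname{Im}\tilde\zeta\big).$$
Set $\|u\|_\tau^2=\langle\bar\tau(\Gamma)|u|^2\rangle$ and $\mathcal D(u)=\|u\|_\tau^2-\|\mathcal Lu\|_\tau^2$.

Let $\tilde u=\tilde\vartheta\sum_{j=2}^dq_ju_j$ be $\mathcal Lu$ evaluated on the tree with branch 1 cut off. Put $u_0=0$, $q_0=1-\sum_{j=2}^dq_j$ and $\Pi(X)=k\langle|G|^2y_1y_2X\rangle$. Since $\tau q_j=|G|^2y_1y_j$, symmetry among the branches gives
$$\|u\|_\tau^2=\Pi(|u_2|^2)+\eta\langle|G|^2y_2|u_2|^2\rangle,\qquad\mathcal D(u)=\eta\langle|G|^2y_2|u_2|^2\rangle+\langle\tau v\rangle,\tag{A2}$$
where, with indices in $\{0,2,\dots,d\}$,
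$$v=\sum_jq_j|u_j-\tilde\vartheta^{-1}\tilde u|^2=\sum_{i<j}q_iq_j|u_i-u_j|^2 .$$
The first form of $v$ gives
$$\Pi(|u_2-\tilde\vartheta^{-1}\tilde u|^2)\le\mathcal D(u).\tag{A3}$$
In the second form, keep only the pair $(2,3)$. Restrict to the event that $y_2\le M$ and $\Gamma_j\in\mathcal K$ for $j\ne2$, on which $\tau q_2q_3\ge c\,\bar\tau(\Gamma_2)$. Jensen's inequality in branch 3 then gives
$$\langle\bar\tau\,1_{y\le M}|u-a|^2\rangle\le C\mathcal D(u),$$
where $a$ is the mean of $u$ conditioned on $\Gamma\in\mathcal K$. Apply this also to $\mathcal Lu$, with conditional mean $\tilde a$, and write $\mathcal D_2=\mathcal D(u)+\mathcal D(\mathcal Lu)$. We obtain
$$\Pi(1_{y_2\le M}|u_2-a|^2)+\Pi(1_{\tilde y\le M}|\tilde u-\tilde a|^2)\le C\mathcal D_2 .\tag{A4}$$

Consider the event that every $\Gamma_j$ lies in $\mathcal K$. On it, both indicators in (A4) equal one, and the density of $\Pi$ is bounded below. So (A3) and (A4) bound the mean of $|a-\tilde\vartheta^{-1}\tilde a|^2$ over this event by $C\mathcal D_2$. On the same event, the variance of $\tilde\vartheta$ with respect to $\epsilon_o$ is bounded below. Hence $|\tilde a|^2+|a|^2\le C\mathcal D_2$.

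Since $y_2\tilde y\le1$, at least one of the two indicators always equals one. Thus (A3) and (A4) yield $\Pi(|u_2|^2)\le C\mathcal D_2$, and (A2) gives
$$\|u\|_\tau^2\le C\big(\|u\|_\tau^2-\|\mathcal L^2u\|_\tau^2\big).$$
So $\mathcal L^2$ is a strict contraction, uniformly in $\eta$.

**Derivatives.** The operator $\mathcal L$ also has norm at most one on $L^\infty$. By Riesz–Thorin interpolation, $(1-\mathcal L)^{-1}$ is bounded on $L^p(\bar\tau\,d\mathbb P)$ for $2\le p<\infty$. Since $\bar\tau\le1/4$ and $1/\bar\tau$ has all moments, it is bounded from $L^{2p}(\mathbb P)$ to $L^p(\mathbb P)$.

Differentiating (2) gives
$$(1-\mathcal L)(\partial_z^m\Gamma/y)=P_m/y,$$
where $P_m$ is a polynomial in $\Gamma$ and the derivatives of the $\Gamma_j$ of order less than $m$. For $\eta>0$ all these functions are bounded, so we may invert $1-\mathcal L$. By induction, every derivative has all moments bounded. Writing each potential as $W$ times a fixed uniform variable, the same argument bounds $\partial_W\Gamma$. In particular, (A1) implies that the mean length of the gradient of $\Gamma$ in $(z,W)$ is at most some $C_1$.

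**Propagation of (A1).** Since $(E,W)$ is extended, some weak limit along $z_n\to E$ has $\mathbb P(y>0)>0$. In this limit, (2) gives $\mathbb P(y=0)=\mathbb P(y=0)^k$, so $y>0$ almost surely (the zero–one argument of Ref. [10]). Choose $x_0$ such that $F(2x_0)\le\delta/4$ at $z_n$ for all large $n$.

Follow a segment from $(z_n,W)$ that stays in $\operatorname{Im}z>0$ and has length at most $r_0=\delta x_0/(8C_1)$. As long as (A1) holds, Markov's inequality gives $F(3x_0/2)\le\delta/2$. By continuity, (A1) then persists further, so it holds on the whole segment. As $r_0$ does not depend on $n$, Proposition 2 follows. ∎

### 3. Points that are not extended

The Bessel-kernel form of the recursion used below is related to the supersymmetric transfer operators of Refs. [8,17]. The replacement of a Cauchy variable by $i$ is Lloyd's device [18]. Here the Cauchy component is generated by the side branches of the tree.

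**Limiting laws.** Every weak limit of $\Gamma(z_n)$ with $z_n\to E$ is real and solves (2). Its support in $\mathbb R\cup\{\infty\}$ is invariant under $\gamma\mapsto-1/(E-v+k\gamma)$ for all $|v|\le W/2$. Since $|E|<W/2+2\sqrt k$, we can choose $v$ so that this map is conjugate to an irrational rotation. The support is therefore the whole line.

It follows that $\zeta$ and
$$\omega=z-\epsilon+\Gamma_2+\dots+\Gamma_k$$
have positive continuous densities in the limit. Consequently, the density of $\Gamma=-1/\zeta$ is comparable to $x^{-2}$ for $|x|\ge1$.

The density of $\omega$ at $x$ is $W^{-1}\mathbb P(|E+\Gamma_2+\dots+\Gamma_k-x|<W/2)$. For large $|x|$, this event requires some $|\Gamma_j|\ge|x|/k$, and conditioning on the other terms gives the upper bound $Cx^{-2}$. Restricting to $|\Gamma_3+\dots+\Gamma_k|\le1$ gives a matching lower bound. Thus the limiting law $P_\omega$ and the standard Cauchy law $P_{\rm C}$ satisfy
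$$c_1P_{\rm C}\le P_\omega\le c_2P_{\rm C}\tag{A5}$$
for some $c_1,c_2>0$.

**A bound from current conservation.** Let $\omega_1,\dots,\omega_n$ be independent copies of $\omega$. Let $g$ be the composition of the maps $\gamma\mapsto-1/(\gamma+\omega_j)$, applied in this order. For $\beta,\gamma\in\mathbb H$, let $\Delta_n(\beta,\gamma)$ be the determinant of the tridiagonal matrix with diagonal $(\gamma+\omega_1,\omega_2,\dots,\omega_n,\beta)$ and off-diagonal entries 1. Then
$$\Delta_n^{-2}=\frac{\partial_\gamma g(\gamma)}{(\beta+g(\gamma))^2},\qquad|\Delta_n|^{-2}\le\frac1{\operatorname{Im}\beta\operatorname{Im}\gamma}.$$
For $z\in\mathbb H$, iterate the last identity in (2) $n$ times, drop the terms containing $\eta$, and divide by $|\beta+\Gamma|^2$. This gives
$$k^n\Big\langle\frac y{|\Delta_n(\beta,\Gamma)|^2}\Big\rangle\le\Big\langle\frac y{|\beta+\Gamma|^2}\Big\rangle ,$$
where on the left $\Gamma$ is independent of the $\omega_j$.

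As a function of $\gamma$, $\Delta_n$ is proportional to $\gamma+\xi$ for some $\xi\in\mathbb H$. Therefore
$$\frac{|\Delta_n(\beta,\Gamma)|}{|\Delta_n(\beta,\gamma)|}\le1+\frac{|\Gamma-\gamma|}{\operatorname{Im}\gamma}\le C_{\beta,\gamma}|\beta+\Gamma| .$$
The common positive factor $\langle y/|\beta+\Gamma|^2\rangle$ now cancels, leaving
$$k^n\langle|\Delta_n(\beta,\gamma)|^{-2}\rangle\le C_{\beta,\gamma}^2\tag{A6}$$
for all $n$ and $z$. The bound passes to the limiting laws.

**Cancellation of phases.** Fix a limiting law. Suppose that all variables except $\omega_j$ are fixed in the closed upper half-plane. Then $\Delta_n$ is proportional to $\omega_j+\xi_j$ with $\operatorname{Im}\xi_j>0$, and
$$\int\frac{dP_{\rm C}(\omega)}{(\omega+\xi)^2}=\frac1{(i+\xi)^2},\qquad\int\frac{dP_{\rm C}(\omega)}{|\omega+\xi|^2}=\frac{1+1/\operatorname{Im}\xi}{|i+\xi|^2}.$$
If $\omega_{j-1}=\omega_{j+1}=i$, then $\xi_j$ is a sum of two Green functions of modulus at most one, so $\operatorname{Im}\xi_j\le2$.

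Consider three consecutive variables. The value of $\Delta_n^{-2}$ at $(i,i,i)$ equals its average under $P_{\rm C}^{\otimes3}$. The value of $|\Delta_n|^{-2}$ there is at most $2/3$ of its average. Replace the law of the triple by
$$P_\omega^{\otimes3}-c_1^3P_{\rm C}^{\otimes3}+c_1^3\delta_{(i,i,i)},$$
which is a probability measure by (A5). This leaves the average of $\Delta_n^{-2}$ unchanged. It multiplies the average of $|\Delta_n|^{-2}$ by at most $1-c_1^3/(3c_2^3)$. Doing this successively for $\lfloor n/3\rfloor$ disjoint triples and using (A6), we find
$$k^n|\langle\Delta_n(\beta,\gamma)^{-2}\rangle|\le C_{\beta,\gamma}\,\theta^n,\tag{A7}$$
with $\theta<1$ independent of $\beta$ and $\gamma$.

**The transfer operator.** On $L^2(0,\infty)$, consider the unitary Hankel transform and the total family of vectors
$$(\mathcal Jh)(s)=\int_0^\infty J_1(2\sqrt{st})\,h(t)\,dt,\qquad e_\gamma(s)=\sqrt s\,e^{is\gamma}\quad(\gamma\in\mathbb H).$$
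They satisfy $\mathcal Je_\gamma=-\gamma^{-2}e_{-1/\gamma}$ and $\int e_\beta e_\gamma\,ds=-(\beta+\gamma)^{-2}$. Put $m(s)=\langle e^{is\omega}\rangle$ and $T=-k\mathcal Jm$, where $m$ acts by multiplication. Then
$$\int_0^\infty e_\beta\,T^ne_\gamma\,ds=-k^n\langle\Delta_n(\beta,\gamma)^{-2}\rangle .$$

The uniform potential gives $|m(s)|\le\min\{1,2/(Ws)\}$. Since $|J_1|\le1$, the operator $T^2$ is Hilbert–Schmidt, and the nonzero spectrum of $T$ consists of poles of its resolvent. For a limiting law, (A7) shows that the matrix elements of the resolvent between the vectors $e_\gamma$ are analytic outside the disc of radius $\theta$. As these vectors are total, no pole lies there. In particular, $1-T$ is invertible.

Along a weakly convergent sequence $z_n\to E$, the functions $m$ converge uniformly, so the operators $T$ converge in norm. By a subsequence argument,
$$\|(1-T_z)^{-1}\|\le C\qquad\text{for all }z\in\mathbb H\text{ near }E.\tag{A8}$$

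**Proof of Proposition 3(i).** One integration by parts in $\epsilon$ bounds $|\langle e^{is\Gamma}\rangle_\epsilon|$ by $C(1+|\sum_j\Gamma_j|^2)/s$. Together with (4), this gives $|\langle e^{is\Gamma}\rangle|\le C(1+s)^{-1/2}$. Since $k\ge2$,
$$|\langle e^{is\zeta}\rangle|+|\langle e^{is(\Omega-\epsilon_o)}\rangle|\le C(1+s)^{-2}.\tag{A9}$$
Thus $b=\langle e_\zeta\rangle$ is bounded in $L^1\cap L^2$, uniformly in $z$.

Let $\phi=\langle\Gamma'e_\Gamma\rangle$, which lies in $L^2$ for $\eta>0$. The identity $\Gamma'=\zeta^{-2}(1+\sum_j\Gamma_j')$ gives
$$\phi=-\mathcal J(b+km\phi)=-\mathcal Jb+T_z\phi .$$
By (A8), $\|\phi\|_2\le C$. It follows that $\|\phi\|_\infty\le\|b\|_1+k\|m\|_2\|\phi\|_2\le C$. Now
$$\Big\langle\frac{\Gamma'}{\xi+\Gamma}\Big\rangle=-i\int_0^\infty e^{is\xi}\,\frac{\phi(s)}{\sqrt s}\,ds .$$
Use the sup norm for $s<1$ and the Cauchy–Schwarz inequality for $s>1$. This gives the bound $C\ell(\operatorname{Im}\xi)$. Averaging the same formula over $\xi=\tilde\zeta$ and using (A9) bounds $\langle A\rangle$.

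Finally, $\langle G\rangle=i\int_0^\infty\langle e^{is(\Omega-\epsilon_o)}\rangle ds$ is bounded by (A9). The derivative $\partial_z\langle e^{is\Gamma}\rangle=i\sqrt s\,\phi(s)$ is bounded for each $s$, so the integrand converges as $z\to E$. Dominated convergence gives the limit of $\langle G\rangle$.

**Proof of Proposition 3(ii).** The condition to be proved is the square-summability criterion of Simon and Wolff [19]. We obtain it by mass transport [20].

Take $z=E+i\eta$ on the full tree. For $x\ne o$, define
$$\mathsf m(x,o)=\frac{|G_{xo}|^4}{\operatorname{Im}G_{xx}}\sum_{j\ne l}y_jy_l ,$$
where $j,l$ run over the branches at $o$ that do not contain $x$. Sample two vertices independently from the probability distribution $x'\mapsto\eta|G_{xx'}|^2/\operatorname{Im}G_{xx}$. Branch $j$ has probability $|G_{xo}|^2y_j/\operatorname{Im}G_{xx}$. So $\mathsf m(x,o)/\operatorname{Im}G_{xx}$ is the probability that the paths from $x$ to the two samples split at $o$ into distinct branches.

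These events are disjoint for different $o$, so $\sum_o\mathsf m(x,o)\le\operatorname{Im}G_{xx}$. The average of $\mathsf m(x,o)$ depends only on the distance between $x$ and $o$. Hence (4) gives
$$\sum_x\langle\mathsf m(x,o)\rangle\le\pi/W .$$

Keep only $x$ in branch 3 and $(j,l)=(1,2)$. Let $g_x=G_{xo}/G$, which is the product of the $\Gamma$'s along the path from $o$ to $x$, with $o$ excluded. Let $h_x$ be the imaginary part of the Green function at $x$ in the isolated branch. Then $\operatorname{Im}G_{xx}\le h_x+|g_x|^2|G|$. If $|\epsilon_o-\operatorname{Re}\Omega|\le Y$, then $1/(\sqrt2Y)\le|G|\le1/Y$. Integrating over this range of $\epsilon_o$ gives
$$\Big\langle1_{|\operatorname{Re}\Omega|+Y<W/2}\ \frac{y_1y_2}{Y^2}\sum_{x\in\text{branch }3}\frac{|g_x|^4}{Yh_x+|g_x|^2}\Big\rangle\le2\pi .\tag{A10}$$

Let $M_\eta$ be a median of $y$. Choose a sequence $\eta\to0$ along which $\eta/M_\eta\to\hat\eta$ and the family $(\epsilon_x,\Gamma_x,y_x/M_\eta)_x$ converges in law. The last coordinate is taken in $[0,\infty]$, and its limit is denoted by $\hat y_x$. The limiting $\Gamma_x$ are real, finite and nonzero, and
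$$\hat y=\Gamma^2\Big(\hat\eta+\sum_j\hat y_j\Big).$$
Both $\hat y\le1$ and $\hat y\ge1$ have probability at least $1/2$. Consequently $\hat\eta<\infty$. The relations $\mathbb P(\hat y<\infty)=\mathbb P(\hat y<\infty)^k$ and $\mathbb P(\hat y=0)\le\mathbb P(\hat y=0)^k$ then force $0<\hat y<\infty$ almost surely.

Thus $y_1y_2/Y^2$ has a strictly positive limit. For each fixed $x$, we have $Yh_x\to0$ in probability by (4). The limiting event $|\Omega|<W/2$ has positive probability by the support property. Fatou's lemma in (A10) therefore shows that $\sum_xg_x^2<\infty$ with positive probability in the limit.

This sum is finite exactly when the corresponding sums in all $k$ subtrees are finite, so it is finite almost surely. By (2), the square-summable vector $(g_x)$ solves $(\mathcal H-E)g=\delta_{\rm root}$ on the rooted tree. Hence $\int(\lambda-E)^{-2}d\mu<\infty$ almost surely. In particular, $\Gamma(E+i0)$ exists. Its law is one of the limiting laws studied above, so it has no atoms and has full support. ∎

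## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).
3. A. De Luca, B. L. Altshuler, V. E. Kravtsov and A. Scardicchio, Phys. Rev. Lett. **113**, 046806 (2014).
4. K. S. Tikhonov, A. D. Mirlin and M. A. Skvortsov, Phys. Rev. B **94**, 220203 (2016).
5. F. L. Metz and I. Pérez Castillo, arXiv:1703.10623.
6. F. L. Metz and I. Pérez Castillo, arXiv:1603.06003.
7. K. S. Tikhonov and A. D. Mirlin, arXiv:1810.11444; reviewed in arXiv:2102.05930.
8. A. Klein, Adv. Math. **133**, 163 (1998).
9. R. Froese, D. Hasler and W. Spitzer, Commun. Math. Phys. **269**, 239 (2007). See also V. Jakšić and Y. Last, arXiv:2610.11611.
10. M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).
11. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
12. A. Aggarwal and P. Lopatto, *Mobility edge for the Anderson model on the Bethe lattice*, preprint (2025).
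13. S. Liu and P. Lopatto, arXiv:2603.14230.
14. OpenAI, *Fixed-energy universality for weak Anderson disorder on random regular graphs*, preprint (2026), github.com/openai/math.
15. N. C. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics (Cambridge University Press, 1999).
16. M. Aizenman and S. Warzel, arXiv:1202.3642.
17. M. Campanino and A. Klein, Commun. Math. Phys. **104**, 227 (1986); V. Acosta and A. Klein, J. Stat. Phys. **69**, 277 (1992).
18. P. Lloyd, J. Phys. C **2**, 1717 (1969).
19. B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
20. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chapter 8.
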